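\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\dH{\dim_{{\mathcal H}}}
\def\R{\mathbb R}
\def\supp{\operatorname{supp}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The dimension of the set of three-point configurations]{The sharp dimension bound for three-point configurations in the plane, an incidence estimate and an application to discrete geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a compact set $E\subset\R^2$ has Hausdorff dimension $s>1$, then the set of three-point configurations determined by $E$ has Hausdorff dimension at least $\min\{2s,3\}$. This is best possible for every $s\in(1,2]$. It follows from a sharp $L^2$ estimate for the natural measure on configurations, valid once a small set of triples is removed. We also show that the $L^\infty$ estimate for this measure stated by Greenleaf and Iosevich for $s>\frac74$ fails for every $s<2$. The proof rests on a multiscale incidence estimate for lines in $\R^3$, which we deduce from the planar Furstenberg set theorem of Ren and Wang.

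As an application, a well distributed set of $n$ points in the unit square determines at least $c_\epsilon n^{2-\epsilon}$ triangles, any two of which differ by at least $n^{-2/3}$ in some side length.
\end{abstract}

\maketitle

\section{Introduction}

Falconer's distance problem asks how large a compact set $E\subset\R^2$ must be for its distance set to have positive length. A recent preprint \cite{OAI} shows that $\dH(E)>1$ suffices, as conjectured; see also \cite{ILLLR}. For three points in place of two, the distance set is replaced by the set of congruence classes of triangles,
$$T_2(E)=\mathbf t(E\times E\times E)\subset\R^3,\qquad \mathbf t(y_1,y_2,y_3)=(|y_1-y_2|,|y_1-y_3|,|y_2-y_3|).$$
Greenleaf and Iosevich \cite{GI} gave the threshold $\dH(E)>\frac74$ for ${\mathcal L}^3(T_2(E))>0$. Greenleaf, Iosevich, Liu and Palsson \cite{GILP} lowered it to $\frac85$, and noted that it cannot be lowered below $\frac32$. Thus a set with many distances can have a null set of triangles, and one is led to ask:
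\medskip

\centerline{{\bf Q:} \it Given $\dH(E)=s>1$, how small can the Hausdorff dimension of $T_2(E)$ be?}
\medskip

Two lower bounds are available. The $L^2$ argument of \cite{GILP} gives $\min\{\frac{5s}2-1,3\}$; see also \cite{Yu}. The theorem of \cite{OAI}, with the third vertex ranging over $E$ above each base, gives $s+1$. Our main result answers the question, and improves both bounds for all $1<s<\frac85$.

Let $\mu$ be a probability measure on $[0,1]^2$ such that, for all balls $B_r$ of radius $r$,
\begin{equation}\label{frostman}\mu(B_r)\le C_0r^s.\end{equation}
Let $\nu$ be the image of $\mu^3=\mu\times\mu\times\mu$ under $\mathbf t$, and let $\nu_{\mathcal A}$ be the image of the restriction of $\mu^3$ to a set $\mathcal A$.

\begin{theorem}\label{main}
(i) Let $1<s\le\frac32$ and let $\mu$ satisfy \eqref{frostman}. For every $\gamma>0$ there is a set $\mathcal A$ with $\mu^3(\mathcal A)\ge1-\gamma$ such that, for all $\epsilon>0$ and $0<\delta<1$,
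\begin{equation}\label{L2}
\sum_Q\nu_{\mathcal A}(Q)^2\le C(s,C_0,\gamma,\epsilon)\,\delta^{2s-\epsilon},
\end{equation}
where $Q$ runs over the cubes of the $\delta$-grid in $\R^3$.
\medskip

(ii) If $E\subset\R^2$ is compact and $\dH(E)>1$, then
$$\dH(T_2(E))\ge\min\{2\dH(E),3\}.$$
\end{theorem}

In Sec. \ref{reduction} we deduce (ii) from (i) and reduce (i) to a counting problem. Sec. \ref{tolines} turns this into an incidence estimate for lines, which is proved in Sections \ref{planks} and \ref{incidence}.

Both parts are sharp throughout their ranges, by a lattice example given in Sec. \ref{sharpness}. The same example explains the form of part (i). Theorem 1.1(i) of \cite{GI} states that $\nu(Q)\lesssim\delta^3$ for \emph{every} $\delta$-cube when $s>\frac74$. We show that this fails for every $s<2$. (The positive measure statement of \cite{GI} remains true, by \cite{GILP}.) What \eqref{L2} gives instead is $\nu_{\mathcal A}(Q)\le\delta^{3-\epsilon}$ for $\nu_{\mathcal A}$-\emph{most} cubes, already at the optimal exponent $s=\frac32$. Because of the factor $\delta^{-\epsilon}$, our conclusion concerns dimension and not Lebesgue measure.

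A simpler form of the argument treats small sets, again sharply.

\begin{theorem}\label{small}
If $E\subset\R^2$ is compact and $\dH(E)\le\frac12$, then $\dH(T_2(E))\ge2\dH(E)$.
\end{theorem}

We expect the same bound for $\frac12<\dH(E)\le1$, but have not been able to prove it.

Two substantial results are quoted: the Furstenberg set estimate of Ren and Wang \cite{RW}, and Orponen's radial projection theorem \cite{O}. Several ideas are also borrowed. The passage from rigid motions to lines is due to Elekes and Sharir \cite{ES} and Guth and Katz \cite{GK}. Radial projections were used to discard heavy tubes by Keleti and Shmerkin \cite{KS} and by Guth, Iosevich, Ou and Wang \cite{GIOW}. Our bookkeeping by limiting Lipschitz functions of several scales follows Cohen, Pohoata and Zakharov \cite{CPZ}. The idea of shortening a range of scales from either end was suggested by \cite{OAI,ILLLR}. For related incidence bounds in the plane, see Demeter and Wang \cite{DW}.

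\subsection{A combinatorial perspective}
Rudnev \cite{R} used \cite{GK} to show that $n$ points in the plane, not concentrated on a line, determine $\gtrsim n^2$ classes of triangles. The exponent $2\dH(E)$ is the continuous counterpart of this bound. The discrete theorem does not say how far apart the classes are. In Sec. \ref{application} we obtain essentially as many classes with a quantitative separation.

\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. For an index $j\in\{1,2\}$ we put $j'=3-j$. Supports of functions are essential supports, and $\tau[c,d]=\int_c^d\tau$.

\section{Reduction of the proof to a count of congruent pairs}\label{reduction}

Part (ii) follows from part (i). Take $1<s\le\frac32$ with $s<\dH(E)$, and a measure on $E$ satisfying \eqref{frostman}. Summing \eqref{L2} over dyadic $\delta$ shows that $\nu_{\mathcal A}$, which is carried by $T_2(E)$, has finite energy of every order less than $2s$.

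\subsection{Admissible triples}

\begin{definition}
A triple is \emph{$A$-admissible} if its triangle has area at least $1/A$, and
\begin{equation}\label{light}
\mu(S)\le A\,ab^{s-1}\log^3(2+1/a)
\end{equation}
for every rectangle $S$ of width $a$ and length $b\ge a$ which is centered at a vertex and whose long side is parallel or perpendicular to an edge at that vertex.
\end{definition}

\begin{lemma}
If $s>1$ and $A=A(s,C_0,\gamma)$ is large, the $A$-admissible triples have $\mu^3$-measure at least $1-\gamma$.
\end{lemma}

\begin{proof}
A strip of width $r$ has measure $\lesssim r^{s-1}$. So we may discard the triangles of small area, and with them those having a short side. The average of $\mu(S)$ over all orientations of a rectangle centered at $x$ is
$$\lesssim\int_{|x-y|\le b}\frac a{|x-y|}\,d\mu(y)\lesssim ab^{s-1}.$$
By Chebyshev's inequality and summation over dyadic $a$ and $b$, the directions for which \eqref{light} fails at $x$ have measure $\lesssim1/A$.

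Let $\pi_x$ be radial projection from $x$. Orponen's theorem \cite{O} (see also \cite[Sec. 3]{GIOW}) gives $p=p(s)>1$ with the following property. If $\mu_1,\mu_2$ satisfy \eqref{frostman} and have separated supports in the unit square, then $\int\|\pi_x\mu_2\|_{L^p}^p\,d\mu_1(x)$ is bounded in terms of $s$, $C_0$ and the separation. Apply this to the restrictions of $\mu$ to separated squares of a fixed grid, and use H\"older's inequality.
\end{proof}

We take $\mathcal A$ to be the set of admissible triples. It is enough to prove \eqref{L2} for the triples of one orientation.

\subsection{Uniform systems}
We argue along a sequence $R=1/\delta\to\infty$, taking limits along a fixed nonprincipal ultrafilter. A \emph{system} is a sequence of finite sets $\mathcal S$ of size $R^{O(1)}$, and a \emph{variable} is a function on $\mathcal S$. The system is \emph{uniform} for $X$ if the nonempty fibers of $X$ have equal size up to a factor $R^{o(1)}$. We then set
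$$h(X)=\lim\log_R\#X(\mathcal S).$$
This is also the limiting Shannon entropy of $X$ in base $R$. Hence $h(X|Y)=h(X,Y)-h(Y)$ and $I(X;Y|Z)=h(X|Z)-h(X|Y,Z)$ obey the usual rules. We write $X\preceq Y$ if $h(X|Y)=0$, and $X\sim Y$ if also $Y\preceq X$.

Given $k$ variables, there is a subset of density $(\log R)^{-O_k(1)}$ which is uniform for all of them. To find it, first pigeonhole the dyadic sizes of the $k$ fibers, keeping a fraction $\sigma$ of $\mathcal S$. Then repeatedly delete any fiber which retains less than $\sigma/2k$ of its original size. This removes at most half of what was kept. Refinements of density $R^{-o(1)}$ do not change entropies that were already defined.

Let $[x]_p$ be $x$ rounded down, coordinatewise, to a multiple of $R^{-p}$. It is understood that $R^{-p}$ is first replaced by a power of two of size $R^{-p+o(1)}$, taken from a list whose length tends to infinity very slowly. We may therefore assume uniformity for all tuples of the variables and roundings used below, and we refine without comment when new ones are introduced. A fiber of $Y$ is then again a uniform system, with entropies $h(\cdot|Y)$. Factors $R^{o(1)}$ are often suppressed.

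\subsection{The counting problem}
Suppose that \eqref{L2} fails along a sequence $\delta\to0$, where $\mu$ may vary with $\delta$. Put $n=10$. Cut each square of the $\delta$-grid into \emph{atoms} of measure $\delta^n$, discarding remainders of total measure $O(\delta^8)$. The position of an atom is the center of its square.

Let $\mathcal S$ consist of the sextuples of atoms $(y_k,y_k')_{k=1}^3$ which contain two admissible triples of the chosen orientation whose images under $\mathbf t$ lie in the same $\delta$-cube. Then $\lim\log_R\#\mathcal S>6n-2s$. Since the triangles are nondegenerate, each element has a rigid motion $g$, taken from a $\delta$-net, with $|gy_k-y_k'|\lesssim\delta$. Put $\ell_k=(y_k,y_k')$. Then
$$h(g)+h(\ell_1|g)+h(\ell_2|g)+h(\ell_3|g)>6n-2s.$$
Number the vertices so that $h(\ell_1|g)$ is largest. A contradiction will follow from
\begin{equation}\label{count}
h(g)+2h(\ell_1|g)+h(\ell_2|g)\le6n-2s.
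\end{equation}
The third vertex plays no further role, and we shall reuse the symbol $\ell_3$.

\section{Reducing the count to an incidence estimate for lines}\label{tolines}

A pair $z,w\in\R^2$ defines the line $\{(\psi,u)\in\R\times\R^2:u+\psi z=w\}$. Superscripts denote coordinates. Let $B>0$ and consider a uniform system with variables $P=(\psi,u)$ and $\ell_1,\ell_2,\ell_3$, where $\ell_k$ determines a pair $(z_k,w_k)$. We assume that all coordinates lie on a grid of spacing $R^{-B}$, that $\psi$ and the $z_k$ are bounded, and that
$$w_k=u+\psi z_k+O(R^{-B}).$$
Define $\tau_k:\R\to[0,1]$, vanishing outside $[0,B]$, by $\tau_k[0,c]=h([\psi]_c|\ell_k)$.

\begin{theorem}\label{lines}
Let $1\le s\le\frac32$, and assume the following.

(H1) For some $\epsilon>0$ we have $|z_1^1-z_2^1|\lesssim R^{-\epsilon}$, $|z_1^2-z_2^2|\gtrsim1$ and $|z_3^1-z_1^1|\gtrsim1$.

(H2) For $i=1,2$, for $0\le p\le b\le B$ and for each value $(\psi,u)$ of $P$, at most $R^{\Lambda-s(p+b)}$ values of $\ell_i$ have $z_i$ in any given square of side $R^{-p}$ and $|w_i-u-\psi z_i|\le R^{-b}$, up to factors $R^{o(1)}$.

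Then, for $i=1,2$,
$$h(P)+2h(\ell_i|P)+h(\ell_{i'}|P)\le\max\{h(\ell_1),h(\ell_2)\}+2\Lambda-2sB+3\int(\tau_1-\tau_3)_+ .$$
\end{theorem}

We now deduce \eqref{count}. The difficulty is that the points matched by a given $g$ may all lie close to one line, so that (H1) has no reason to hold. We remedy this by an anisotropic rescaling, whose cost is exactly repaid by \eqref{light}.

\subsection{Choice of coordinates}
Replace $\mathcal S$ by the set of pairs of elements with the same $g$, and mark the second by a tilde. Each of the two has the entropies of the original system, and their mutual information given $g$ is zero. By pigeonholing, there is a dyadic $\rho=R^{-q}$ such that the largest of $\delta$ and the distances from $\tilde y_1,\tilde y_2$ to the line $y_1y_2$ is $\approx\rho$.

Let $\Xi_p$ record the oriented lines $y_1y_2$ and $y_1'y_2'$ to accuracy $R^{-p}$. Either of the two elements determines $\Xi_q$ up to $O(1)$ choices, so
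$$h(\Xi_q|g)=0.$$
If $q=1$ in the limit, then \eqref{light} and \eqref{frostman} give $h(\ell_1|g)\le2n-1-s$. Since $h(g,\ell_2)\le2n+1$, \eqref{count} follows.

So let $q<1$, fix $0<\epsilon<1-q$, and restrict to a fiber of $\Xi=\Xi_{q+\epsilon}$. Until the end of this section $h$ still denotes entropy before this restriction. We have
\begin{equation}\label{Xi}
h(\Xi|g)\le h(\Xi|\Xi_q)\le4\epsilon,\qquad h(\Xi|\ell_i)\le2q+2\epsilon\quad(i=1,2).
\end{equation}
Use complex coordinates in the domain and in the range of $g$ in which the two recorded lines are the real axes. The angle $\phi$ of $g$ is then $O(\rho R^{-\epsilon})$. The relation $y'=gy$ can be written as
\begin{equation}\label{cayley}
y'-y=t+i\kappa\zeta,\qquad\zeta=\tfrac12(y+y'),\quad\kappa=2\tan(\phi/2),
\end{equation}
where $(\kappa,t)$ parameterizes $g$. Put $B=1-q$ and
$$\psi=\kappa/\rho,\qquad u=(\operatorname{Re}t/\rho^2,\ \operatorname{Im}t/\rho),\qquad z=(-\operatorname{Im}\zeta/\rho,\ \operatorname{Re}\zeta),$$
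all rounded to multiples of $R^{-B}=\delta/\rho$. If $|gy-y'|\lesssim\delta$, then
\begin{equation}\label{w}
u+\psi z=\big(\operatorname{Re}(y'-y)/\rho^2+O(\delta/\rho^2),\ \operatorname{Im}(y'-y)/\rho+O(\delta/\rho)\big).
\end{equation}

The first error is larger than the grid spacing. We therefore replace each element by $1/\rho$ copies, adding to $u^1$ the numbers $j\delta/\rho$, $0\le j<1/\rho$. This preserves \eqref{w}. Let $w$ be $u+\psi z$ rounded to the grid, and let $\hat\ell=(y,y',w)$. With $P=(\psi,u)$,
\begin{equation}\label{thick}
h(P|\Xi)=h(g|\Xi)+q,\qquad h(\hat\ell_i|P,\Xi)=h(\ell_i|g,\Xi),\qquad h(w_i|\ell_i,\Xi)=h(w_i|\ell_i,g,\Xi)=q.
\end{equation}

\subsection{Verification of the hypotheses}
Choose $k\in\{1,2\}$ so that, after refinement, $\tilde y_k$ is at distance $\approx\rho$ from the line $y_1y_2$. Put $\ell_3=\tilde\ell_k$. Then $\hat\ell_1,\hat\ell_2,\hat\ell_3$ satisfy (H1), and the last identity in \eqref{thick} also holds for $i=3$.

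The functions $h([\phi]_{q+c}|\ell_k,\Xi_q)$ and $h([\phi]_{q+c}|\ell_3,\Xi_q)$ of $c$ coincide. Call their derivative $\tau^*$. Conditioning further on $\Xi$ lowers each increment, by at most $4\epsilon$ in total. Conditioning on $w$ then changes nothing, by \eqref{thick}. Hence $\tau_k,\tau_3\le\tau^*$ and $\int(\tau_k-\tau_3)_+\le4\epsilon$. The conclusion of Theorem \ref{lines} holds for both values of $i$, so we may interchange the labels $1$ and $2$ in applying it if $k=2$.

For (H2), solve \eqref{cayley} and \eqref{w} for $y$, and then for $y'$. As $|\kappa|\lesssim\rho$, the atom $y$ is confined to a horizontal rectangle of length $\approx R^{-p}$ and width $\approx\rho R^{-p}$. Given $y$, the atom $y'$ is confined to a vertical rectangle of length $\approx\rho R^{-b}$ and width $\approx a$, where $a=\max\{\rho^2R^{-b},\delta\}$. Given both, $w$ has $\lesssim\min\{1/\rho,\rho R^{-b}/\delta\}=\rho R^{-b}/a$ possible values.

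Suppose that one of these rectangles contains an atom which occurs. Its width is at least $\delta$ and at least $\rho$ times its length, and the edge at that atom is within angle $O(\rho)$ of the horizontal. So the rectangle lies in a comparable one to which \eqref{light} applies. Up to logarithms, the number of values of $\hat\ell_i$ is therefore at most
$$R^n\rho R^{-sp}\cdot R^na(\rho R^{-b})^{s-1}\cdot\rho R^{-b}/a.$$
This is (H2) with $\Lambda=2n-q-sq$.

By \eqref{Xi} and \eqref{thick}, $h(\hat\ell_i|\Xi)\le2n+3q+2\epsilon-h(\Xi)$. Theorem \ref{lines} now gives
$$h(g)+q+2h(\ell_1|g)+h(\ell_2|g)\le(2n+3q)+2(2n-q-sq)-2s(1-q)+O(\epsilon).$$
The terms in $q$ cancel. Letting $\epsilon\to0$ proves \eqref{count}, and hence Theorem \ref{main}, conditional on Theorem \ref{lines}.

\section{Estimating the number of lines in a plank}\label{planks}

\subsection{The planar input}
A family of $\delta$-squares is a $(\delta,t,C)$-set if every ball of radius $r\ge\delta$ contains at most a fraction $Cr^t$ of it. The same term is used for tubes, viewed in the parameter plane. We use the following form of the Furstenberg set estimate.

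\begin{theorem}[{\cite[Theorem 4.1]{RW}}]\label{RW}
Let $0<m\le1$, $0<\omega\le2$ and $\epsilon>0$. There is $\eta>0$ such that the following holds for small $\delta$. Suppose that each square of a $(\delta,\omega,\delta^{-\eta})$-set is met by a $(\delta,m,\delta^{-\eta})$-set of $M$ dyadic $\delta$-tubes. Then the total number of tubes is $\gtrsim M\delta^{-\min\{\omega,(\omega+m)/2,1\}+\epsilon}$.
\end{theorem}

\begin{lemma}\label{planar}
In a uniform system, let $\mathsf p$ be a bounded point of the plane and $\mathsf l$ a line of bounded slope $Y$ passing within $O(1/R)$ of it. Suppose that $m,\tau\in(0,1]$ and
$$h([Y]_\theta|\mathsf p)\ge m\theta,\qquad h([\mathsf p]_\theta|\mathsf l)\ge\tau\theta\qquad(0\le\theta\le1).$$
Then $I([\mathsf p]_1;[\mathsf l]_1)\ge\min\{1,m+\tau\}$.
\end{lemma}

\begin{proof}
Let $\omega=\inf_{\theta>0}h([\mathsf p]_\theta)/\theta\ge\tau$ and $f=\min\{\omega,(\omega+m)/2,1\}$. Theorem \ref{RW} at scale $R^{-\theta}$ says that $I([\mathsf p]_\theta;[\mathsf l]_\theta)\ge f\theta$. Hence $h([\mathsf p]_\theta)\ge(\tau+f)\theta$ for all $\theta$, so $\omega\ge\tau+f$. This forces $\omega\ge\min\{m+2\tau,1+\tau\}$, and thus $f\ge\min\{1,m+\tau\}$.
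\end{proof}

By a diagonal argument, additive errors tending to zero in the hypotheses produce an error tending to zero in the conclusion.

\subsection{Planks and branching rates}
In the setting of Theorem \ref{lines}, fix $i\in\{1,2\}$ and omit it from $\ell,z,w,\tau$. The \emph{plank} at level $p$ and resolution $b$ is the variable
$$\Pi(p,b)=\big([z]_p,\ [\psi]_{(b-p)_+},\ [u+\psi[z]_p]_b\big).$$
Directly from the definition, $\Pi(0,b)\sim[P]_b$, and $\Pi(p,b)\sim([z]_p,[w]_b)$ for $p\ge b$. For $p\le r$, $b\le t$ and $c\ge0$,
\begin{equation}\label{order}
\begin{gathered}
\Pi(p,b)\preceq\Pi(p,t),\qquad\Pi(r,b)\preceq(\Pi(p,b),[z]_r),\\
\Pi(p,p+c)\preceq\Pi(r,r+c)\preceq(\ell,[\psi]_c).
\end{gathered}
\end{equation}
The entropies used below are Lipschitz functions of the parameters.

We need a standard fact about interval functions. Suppose that $0\le G(p,r)\lesssim r-p$ and that $G$ is superadditive. Then $G(p,p+a)/a$ has a limit as $a\downarrow0$ for a.e. $p$, and $G$ dominates the integral of this limit. Indeed, the infimum $\underline G$ of the sums of $G$ over partitions is additive and Lipschitz. The difference $G-\underline G$ is nonnegative and superadditive, with arbitrarily small partition sums, so its derivative vanishes a.e. by Vitali's covering theorem.

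By \eqref{order}, this applies for each rational $c\ge0$ to
$$G_c(p,r)=h([z]_r|\Pi(p,p+c)),\qquad G^1_c(p,r)=h([z^1]_r|\Pi(p,p+c)).$$
The derivatives of $G_c^1$ and of $G_c-G_c^1$ at $p$ lie in $[0,1]$ and are nonincreasing in $c$. For $p<b$, let $m^1(p,b)$ and $m^2(p,b)$ be their respective limits as $c\uparrow b-p$. Put $m^j(p,b)=1$ for $p\ge b$, and $m=m^1+m^2$. Define
$$K(p,b)=\int_p^bm(x,b)\,dx+h(\ell\,|\,[z]_b,[w]_b),\qquad F^j(b)=[0,b]\cap\bigcap_{t<b}\supp m^j(\cdot,t).$$
The function $K$ is upper semicontinuous. The set $\{(p,b):p\in F^j(b)\}$ is closed, $b\in F^j(b)$, and $F^j(b)\cap[0,t]\subset F^j(t)$ for $t<b$. Also $m^j(\cdot,b)=0$ a.e. on $[0,b]\setminus F^j(b)$.

A discrete version of $K$ is
$$K_a(p,b)=\frac1a\int_p^\infty h([z]_{x+a}|\Pi(x,b))\,dx+h(\ell\,|\,z,[w]_b).$$
It is nonincreasing in $b$. Monotonicity and bounded convergence give
\begin{equation}\label{Ka}
\limsup_{a\to0}K_a(p,b)\le K(p,b)\le\liminf_{a\to0}K_a(p,t)\qquad(p\le t<b).
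\end{equation}

\begin{lemma}\label{basic}
For $p\le b$,
$$h([z]_p|[P]_b)\le\int_0^pm(x,b)\,dx,\qquad h(\ell\,|\,[P]_b,[z]_p)\le K(p,b).$$
If (H2) holds, then $K(p,b)\le\Lambda-s(p+b)$.
\end{lemma}

\begin{proof}
The first two bounds follow from the chain rule along a grid of step $a$, averaged over its starting point, and \eqref{order}.

The third is immediate when $p=b$. Otherwise let $p\le t<b$ and $x_k=x_0+ka$ with $x_0\in[p,p+a]$. Start from any element of the system. At step $k$, pass to an element with the same $\Pi(x_k,t)$ and any possible value of $[z]_{x_{k+1}}$. When $z$ is determined, pass to an element with the same $(z,[w]_t)$ and any possible $\ell$. By uniformity the number of values of $\ell$ reached has exponent
$$\sum_kh([z]_{x_{k+1}}|\Pi(x_k,t))+h(\ell|z,[w]_t).$$
At each step the function $z\mapsto u+\psi z$ changes by $O(R^{-t})$ on the current square. So all these values are counted by (H2) at $(p,t)$, for the initial $P$. Averaging over $x_0$ gives $K_a(p,t)\le\Lambda-s(p+t)$. Now use \eqref{Ka} and let $t\uparrow b$.
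\end{proof}

\subsection{Decay of $K$}
The next proposition gives a lower bound for the rate at which $K$ falls as the resolution increases. The two coordinates contribute separately, and each may draw on any level beyond $p$.

\begin{proposition}\label{decay}
For each $p$ there are functions $D_p^1,D_p^2\ge0$ such that
\begin{equation}\label{D}
K(p,b_0)-K(p,b)\ge\int_{b_0}^b\big(D_p^1(t)+D_p^2(t)\big)\,dt\qquad(p\le b_0\le b),
\end{equation}
and such that each of the following holds for a.e. $t\in(p,b)$.

(a) If $p\le r\in F^j(b)$, then $D_p^j(t)\ge\tau(t-r)$.

(b) If $c\in\supp\tau$ and $t>p+c$, then $D_p^j(t)\ge m^j(t-c,b)$.

(c) If $p\in F^j(b)$ and $\tau(t-p)>0$, then $D_p^j(t)\ge\min\{1,\bar m^j+\tau(t-p)\}$. Here $\bar m^j$ is the essential upper limit of $m^j(x,b)$ as $x\downarrow p$.

(d) Under (H1), $D_0^1(t)\ge\tau_3(t)$ and $D_0^2(t)\ge\tau_{i'}(t)$.
\end{proposition}

\begin{proof}
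Let $a\to0$ through the values $2^{-k}$. For a given $t$ put $Y_p=[z]_{p+a}$, $\mathcal F_p=(\Pi(p,t),Y_p)$ and $X_p=[u+\psi Y_p]_{t+a}$, so that $(\mathcal F_p,X_p)\sim\Pi(p+a,t+a)$. Define
$$e^1(p,t)=h(X_p^1|\mathcal F_p),\qquad e^2(p,t)=h(X_p^2|\mathcal F_p,X_p^1),\qquad d^j=\liminf_{a\to0}e^j/a,$$
$$\iota(p,t)=h(Y_p|\Pi(p,t))-h(Y_p|\Pi(p,t+a)).$$
Since $h(Y_p|\Pi(p,t))$ is monotone in $t$ and at most $2a$, we have $\int\iota(p,t)\,dt\le2a^2$.

\smallskip
\emph{Step 1: transport between levels.}
Let $p\le r\le p+a$. The pair $(\mathcal F_p,Y_r)$ determines $\mathcal F_r$. Given this pair, $X_p^j$ and $X_r^j$ determine each other, because $\psi(Y_r-Y_p)$ is known to accuracy $R^{-t-a}$. Hence passing from $p$ to $r$ lowers each of $e^1$, $e^2$ and $e^1+e^2$ by at most
$$I(X_p;Y_r|\mathcal F_p)\le I\big(\Pi(p+a,t+a);Y_{p+a}\,\big|\,\Pi(p+a,t)\big)=\iota(p+a,t).$$
At levels beyond $B$, $e^1+e^2=h(\ell|z,[w]_t)-h(\ell|z,[w]_{t+a})$.

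Now let $p_1,p_2\ge p$. Transport whichever of $e^1(p_1,t)$ and $e^2(p_2,t)$ has the smaller level to the level of the other. Then transport their sum beyond $B$. Using the points of a grid of step $a$ as intermediate levels, and averaging over its position, we get
$$e^1(p_1,t)+e^2(p_2,t)\le K_a(p,t)-K_a(p,t+a)+\iota(p_1+a,t)+\iota(p_2+a,t).$$
Divide by $a$, integrate in $t$, and use Fatou's lemma and \eqref{Ka}. This gives
$$\int_{b_0}^b\big(d^1(p_1,t)+d^2(p_2,t)\big)\,dt\le K(p,b_0)-K(p,b).$$
So the monotone function $K(p,\cdot)$ satisfies $-\partial_tK(p,t)\ge d^1(p_1,t)+d^2(p_2,t)$ a.e. By Fubini's theorem and the continuity of $K$ in $p$, \eqref{D} holds with
$$D_p^j(t)=\lim_{\sigma\downarrow0}\ \esssup_{x>p-\sigma}d^j(x,t)\quad(p>0),\qquad D_0^j(t)=\max\Big\{d^j(0,t),\ \esssup_{x>0}d^j(x,t)\Big\}.$$

\emph{Step 2: the local estimate.}
We claim that, for a.e. $(p,t)$ with $c=t-p>0$,
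\begin{equation}\label{local}
d^j(p,t)\ge\min\{1,m^j(p,t)+\tau(c)\}\quad\text{if }m^j(p,t)>0\text{ and }\tau(c)>0.
\end{equation}
We may assume that $c$ is a Lebesgue point of $\tau$, that $p$ is a Lebesgue point of all the derivatives used to define the $m^j$, and that the $m^j(p,\cdot)$ are continuous at $t$. Write $\Pi=\Pi(p,t)$ and $\Pi^+=\Pi(p,t+a)$. Comparison with rational $\tilde c$ close to $c$ gives $\iota(p,t)=o(a)$ and, uniformly in $\theta\in[0,1]$,
\begin{equation}\label{slopes}
h([z^1]_{p+\theta a}|\Pi^+)\ge\theta am^1-o(a),\qquad h([z^2]_{p+\theta a}|\Pi^+,Y_p^1)\ge\theta am^2-o(a).
\end{equation}
For the second inequality, note that if $\tilde c>c+a$, its left side is at least
$$G_{\tilde c}(p,p+\theta a)+G^1_{\tilde c}(p+\theta a,p+a)-G^1_{\tilde c}(p,p+a).$$

Condition on $W=\Pi$ if $j=1$, and on $W=(\Pi,Y_p^1,X_p^1)$ if $j=2$. Let $\alpha,\beta,Y$ be the remainders of $\psi$, $(u+\psi[z]_p)^j$ and $z^j$ after the roundings in $\Pi$, multiplied by $R^c$, $R^t$ and $R^p$ respectively, and taken to accuracy $R^{-a}$. Let $\mathsf p=(\alpha,\beta)$, and let $\mathsf l$ be the line through $\mathsf p$ on which $\beta+\alpha Y$ is constant, to the same accuracy. Given $W$, we have $\mathsf l\sim(Y_p^j,X_p^j)$.

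We apply Lemma \ref{planar} with $R^a$ in place of $R$. Its first hypothesis holds up to $o(1)$ by \eqref{slopes}. So does the second, since $(W,\mathsf l)\preceq(\ell,[\psi]_c)$ and $h([\psi]_{c+\theta a}|\ell,[\psi]_c)=\tau[c,c+\theta a]$. Thus
$$I(\mathsf p;\mathsf l|W)\ge a\min\{1,m^j+\tau(c)\}-o(a).$$
On the other hand, the chain rule gives $I(\mathsf p;\mathsf l|W)\le e^j(p,t)+\iota(p,t)$. This proves \eqref{local}.

\smallskip
\emph{Step 3: proof of (a)--(c).}
We use \eqref{local}, Fubini's theorem, the monotonicity of $m^j$ in its second argument, and the continuity of translation in $L^1$.

For (a), fix $b_1\in(r,b)$. The set where $m^j(\cdot,b_1)>0$ has positive measure near $r$. For a.e. $x$ in this set, $d^j(x,t)\ge\tau(t-x)$ for a.e. $t<b_1$. Let $x\to r$, and then $b_1\to b$. For (c) with $\bar m^j>0$, argue in the same way with $x\downarrow p$ and $m^j(x,b)\to\bar m^j$. If $\bar m^j=0$, then (c) is a case of (a). For (b), a.e. $c_1$ with $\tau(c_1)>0$ satisfies $d^j(t-c_1,t)\ge m^j(t-c_1,b)$ for a.e. $t\in(c_1,b)$. Let $c_1\to c$.

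\smallskip
\emph{Step 4: proof of (d).}
Let $Z=([z_1]_a,[z_2]_a,[z_3]_a)$. Since $\int I(Z;[P]_{t+a}|[P]_t)\,dt\le6a^2$, the integrand is $o(a)$ for a.e. $t$. Put $W=([P]_t,Z)$ and $U_k=[u+\psi[z_k]_a]_{t+a}$. As $([P]_t,[z_k]_a,U_k)\preceq(\ell_k,[\psi]_t)$, we get, for a.e. $t$,
$$h([\psi]_{t+a}|W,U_k)\ge a\tau_k(t)-o(a).$$
By (H1), $(W,U_3,U_i^1)$ determines $[\psi]_{t+a}$. Hence
$$e^1(0,t)\ge h(U_i^1|W,U_3)\ge a\tau_3(t)-o(a).$$
For $a<\epsilon$, (H1) also shows that $(W,U_{i'})$ determines $U_i^1$, while $(W,U_{i'},U_i^2)$ determines $[\psi]_{t+a}$. Hence $e^2(0,t)\ge h(U_i^2|W,U_{i'})\ge a\tau_{i'}(t)-o(a)$.
\end{proof}

\section{Proof of the incidence estimate}\label{incidence}

Put $e=\int(\tau_1-\tau_3)_+$. From now on replace $\tau_1$ by $\min\{\tau_1,\tau_3\}$ and, when $i=1$, add the point $0$ to every $F^1(b)$. Parts (a)--(c) of Proposition \ref{decay} remain valid, by part (d).

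\subsection{A minimum principle}
Fix $i$ again, and set
$$v(p,b)=2\Lambda-2s(p+b)-2K(p,b)-\tau[0,b-p].$$
By Lemma \ref{basic}, $v(p,b)\ge0$ if $\tau[0,b-p]=0$. The interval $[p,b]$ can be shortened from either end:
\begin{align}
v(x,b)-v(p,b)&=\int_p^x\big(2m(y,b)+\tau(b-y)-2s\big)\,dy,\label{left}\\
v(p,b)-v(p,b_0)&\ge\int_{b_0}^b\big(2D_p^1(t)+2D_p^2(t)-\tau(t-p)-2s\big)\,dt.\label{right}
\end{align}
A \emph{state} is a triple $p\le r\le b$ with $p$ in one of $F^1(b),F^2(b)$ and $r$ in the other. Its \emph{value} is
$$V=v(p,b)+2\int_p^rm(y,b)\,dy.$$

We shall use the following construction repeatedly. Given $x\le b$, let $f_j$ be the first point of $F^j(b)$ in $[x,b]$. Choose $j$ with $f_j\ge f_{j'}$, and let $\bar x$ be the last point of $F^{j'}(b)$ in $[x,f_j]$. Then $m^j(\cdot,b)=0$ on $[x,f_j]$, and $(\bar x,f_j,b)$ is a state with value $v(\bar x,b)$. Since $m\le1\le s$ on $[x,\bar x]$, \eqref{left} gives
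\begin{equation}\label{bar}
v(\bar x,b)\le v(y,b)+\tau[b-\bar x,b-y]\qquad(x\le y\le\bar x).
\end{equation}

\begin{proposition}\label{minimum}
Every state has nonnegative value.
\end{proposition}

\begin{proof}
Let $\eta>0$, and let $U$ be an open set of measure less than $\eta$ containing all non-Lebesgue points of $\tau$. The states form a compact set, on which
$$\Phi=V+\eta(b-p)+4|U\cap[0,b-p]|$$
is lower semicontinuous. Let $(p,r,b)$ be a minimizer, with value $V$. We show that $\tau[0,b-p]=0$. Then $\min\Phi\ge0$, and the proposition follows as $\eta\to0$.

Suppose that $\tau[0,b-p]>0$. It suffices to find a state with value at most $V$ and with smaller $b-p$. Call $x\in[r,b]$ \emph{free} if $x>p$ and some state $(p_1,r_1,b)$ with $p_1\ge x$ has value at most $v(x,b)$. By minimality, every free $x$ satisfies
\begin{equation}\label{S}
S(x):=v(x,b)-V=2\int_r^xm(y,b)\,dy+\tau[b-x,b-p]-2s(x-p)\ge\eta(x-p).
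\end{equation}

\emph{Case 1: either $p<r$, or one of the sets $F^j(b)$ misses an interval $(p,p+a)$.}
We can choose $j$ and a free $x_1$ so that $p\in F^j(b)$, $r\in F^{j'}(b)$ and $m^j(\cdot,b)=0$ on $[r,x_1]$. If $p<r$, take $x_1=\bar r$. If $p=r$, use the same construction with $f_j=\inf(F^j(b)\cap(p,b])$.

Let $x$ be the last point of $[r,x_1]$ with $b-x\in\supp\tau$, or $x=r$ if there is none. Since $m\le s$ on $[x,x_1]$, we have $S(x)\ge S(x_1)>0\ge S(r)$. So $x>r$, and $c=b-x\in\supp\tau$.

Apply \eqref{right} with $b_0=p+c$. Bound $D^j_p$ by (a) at level $p$. Bound $D^{j'}_p$ by (a) at level $r$ for $t<r+c$, and by (b) for $t>r+c$. This gives
$$\int_{b_0}^b(D^1_p+D^2_p)\ge\tau[c,b-p]+\tau[b_0-r,c]+\int_r^xm(y,b)\,dy,$$
and therefore
$$v(p,b)-v(p,b_0)\ge S(x)+2\tau[b_0-r,c].$$
Both $F^1(b_0)$ and $F^2(b_0)$ meet $[p,r]$. So \eqref{bar}, at resolution $b_0$ and starting from $p$, yields a state with value at most $v(p,b_0)+\tau[b_0-r,c]\le V$. This is a contradiction.

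\smallskip
In the remaining cases $p=r$, so $(p,p,b_0)$ is a state for every $b_0\in[p,b]$.

\smallskip
\emph{Case 2: some $x\in(p,b]$ has $b-x\in\supp\tau$ and $2\tau[b-x,b-p]\le\eta(x-p)$.}
Apply the construction at $x$, obtaining $j$ and $\bar x$. Let $x_1$ be the last point of $[x,\bar x]$ with $c=b-x_1\in\supp\tau$. It is free, by \eqref{bar}. Let $p_1$ be the last point of $F^j(b)$ in $[p,x]$, so that $m^j(\cdot,b)=0$ on $[p_1,x_1]$.

Take $b_0=p+c$. Bound $D^{j'}_p$ by (b). Bound $D^j_p$ by (b) for $t<p_1+c$, and by (a) at level $p_1$ afterwards. The resulting total is $\int_p^{x_1}m(y,b)\,dy+\tau[c,b-p_1]$. By \eqref{right} and \eqref{S},
$$v(p,b)-v(p,b_0)\ge S(x_1)-2\tau[b-p_1,b-p]\ge0,$$
again a contradiction.

\smallskip
\emph{Case 3: neither of the above holds.}
Put $c=b-p$. The integrand in \eqref{right} is at least $-4$. So if $c\in U$, decreasing $b$ slightly would lower $\Phi$. Thus $c$ is a Lebesgue point of $\tau$. Moreover $\tau(c)>0$, since otherwise Case 2 would apply.

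Both sets $F^j(b)$ accumulate at $p$ from the right, and hence so do the free points. Dividing \eqref{S} by $x-p$ and letting $x\downarrow p$, we get $2\bar m+\tau(c)\ge2s$, where $\bar m=\bar m^1+\bar m^2$. Wherever $\tau(t-p)>0$, part (c) gives $D_p^1+D_p^2\ge\min\{2,\bar m+\tau(t-p)\}$. There the integrand in \eqref{right} is at least
$$\min\{3,2\bar m+\tau(t-p)\}-2s\ge-|\tau(t-p)-\tau(c)|.$$
This is where $s\le\frac32$ is needed. The other $t\in[b-a,b]$ have measure $o(a)$. Hence $v(p,b)-v(p,b-a)\ge-o(a)$, and the state $(p,p,b-a)$ has smaller $\Phi$ for small $a$.
\end{proof}

\subsection{Returning to level zero}
Put $k_i(b)=h(\ell_i|[P]_b)$, and fix $i$ and $b$. Apply the construction at $0$, obtaining $j$ and a level $r=\bar0$. When $i=1$ we take $j=2$, as we may since $0\in F^1(b)$.

Let $c$ be the first point of the support of $\tau_i1_{[b-r,b]}$, or $c=b$ if this support is empty. Put $x=b-c$. By \eqref{bar} and Proposition \ref{minimum}, $v(x,b)\ge v(r,b)\ge0$. With $M=h([z_i]_x|[P]_b)$, Lemma \ref{basic} gives $k_i(b)\le M+K(x,b)$. Therefore
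\begin{equation}\label{inner}
2k_i(b)+\tau_i[0,c]\le2M+2\Lambda-2s(2b-c).
\end{equation}

We claim that
\begin{equation}\label{window}
k_i(c)-k_i(b)\ge M+\tau_{i'}[c,b].
\end{equation}
We may assume $c<b$. Apply Proposition \ref{decay} in a fiber of $[P]_c$, and mark the quantities of that system by hats. The functions $\tau_k$ are unchanged on $(c,B)$, and $\hat m^j(\cdot,b)\le m^j(\cdot,b)=0$ on $[0,x]$. In the fiber, $\Pi(p,t)\sim[z]_p$ for $t\le c$, so $\hat K(0,c)=k_i(c)$. By Lemma \ref{basic},
$$\hat K(0,b)\ge k_i(b),\qquad\int_0^x\hat m^{j'}(y,b)\,dy\ge M.$$
Part (b) now gives $\int_c^b\hat D_0^{j'}\ge M$. Part (d) gives $\hat D_0^j\ge\tau_{i'}$ on $(c,b)$, because either $j=2$, or else $i=2$ and $\tau_3\ge\tau_1$. So \eqref{window} follows from \eqref{D}.

Finally, set
$$Q_i(b)=2k_i(b)+\tau_{i'}[0,b]+h(\ell_{i'})+2sb.$$
A point of a line is determined by $\psi$. Recalling the modification of $\tau_1$, we therefore have
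\begin{equation}\label{double}
h([P]_b)-e\le h(\ell_i)+\tau_i[0,b]-k_i(b)\le h([P]_b)\qquad(i=1,2).
\end{equation}
Eliminate $M$ from \eqref{inner} and \eqref{window}, and then use \eqref{double} at $c$:
\begin{align*}
2Q_i(b)&\le2\big(k_i(c)+\tau_{i'}[0,c]+h(\ell_{i'})\big)-\tau_i[0,c]+2sc+2\Lambda\\
&\le Q_{i'}(c)+h(\ell_i)+2\Lambda+2e.
\end{align*}
Taking the supremum over $i$ and $b$ gives $Q_i(b)\le\max\{h(\ell_1),h(\ell_2)\}+2\Lambda+2e$. At $b=B$, this and \eqref{double} prove Theorem \ref{lines}. The proof of Theorem \ref{main} is complete.

\subsection{Proof of Theorem \ref{small}}
Let $\mu$ be a measure on $E$ satisfying \eqref{frostman}, with $0<s\le\frac12$. If $\mu$ charges a line, it charges a half-line $L$ issuing from a point $y_1\in E$. The map $(y_2,y_3)\mapsto(|y_1-y_2|,|y_1-y_3|)$ is an isometry on $(E\cap L)^2$, so $\dH(T_2(E))\ge2s$.

Otherwise let $\mathcal A$ be the set of triples of area at least $1/A$, which has positive measure for large $A$. We prove \eqref{count} as in Sec. \ref{tolines}, with $\rho=1$ and without $\ell_3$. Now (H2), with $\Lambda=2n$, follows from \eqref{frostman} alone. Sec. \ref{planks} is unchanged, apart from the bound for $D_0^1$, which we do not use. We leave $\tau_1$ and $F^1$ unmodified, and put $F=F^1\cup F^2$.

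The substitute for Proposition \ref{minimum} is that $v(p,b)\ge0$ whenever $p\in F(b)$. Minimize $\Phi$ over such pairs, with $r=p$, and suppose that $\tau[0,b-p]>0$. Then \eqref{S} holds at every point of $F(b)$ beyond $p$.

If $F(b)$ misses an interval $(p,p+a)$, let $p_1=p$ and let $x_1$ be the next point of $F(b)$. Failing that, if there is an $x$ as in Case 2, let $p_1\le x\le x_1$ be the nearest points of $F(b)$ on either side of $x$. In both situations put $b_0=p+b-x_1$. Let $c$ be the first point of $\supp\tau$ in $[b-x_1,b-p_1]$, or $c=b-p$ if there is none. Use (b) in both coordinates for $p+c<t<p_1+c$, and (a) at level $p_1$ afterwards. This gives
$$v(p,b)-v(p,b_0)\ge S(x_1)-2\tau[b-p_1,b-p]\ge0,$$
a contradiction. In the remaining situation the argument of Case 3 applies. Part (c) now gives $D_p^1+D_p^2\ge\min\{1,\bar m+\tau(t-p)\}$ where $\tau(t-p)>0$. This replaces $3$ by $1$ in the last display of that case, which is enough as $2s\le1$.

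Now let $x=\min F(b)$ and $c=b-x$. Then $M=0$ by Lemma \ref{basic}, and \eqref{inner} holds. The bound for $\hat D_0^2$ in (d) gives \eqref{window}. The rest of the proof is the same, with $e=0$.

\section{Sharpness of the estimates}\label{sharpness}

We use a version of Falconer's lattice construction. Fix $0<s<2$, and put $a_k=k!$ and $b_k=\lfloor sa_k/2\rfloor$. Let $J$ be the set of integers in $\bigcup_{k\ge k_0}(a_{k-1},b_k]$, with $k_0$ large. Let $C$ consist of the numbers in $[0,1]$ whose binary digits vanish outside $J$. Let $E=C\times C$, and let $\mu$ be the measure for which the free digits are independent and fair. Since $J$ has lower density $s/2$, we have $\dH(E)=s$ and $\mu(B_r)\le C_\epsilon r^{s-\epsilon}$ for every $\epsilon>0$.

Let $\delta=2^{-a_k}$. The set $E$ lies within $2\delta$ of the lattice $\Gamma=2^{-b_k}\mathbb Z[i]$, which has $\approx\delta^{-s}$ points in the unit square. A lattice triangle is determined up to translation by two lattice vectors. So $T_2(E)$ is covered by $\lesssim\delta^{-2s}$ cubes of side $\delta$. It follows that $\dH(T_2(E))\le\min\{2s,3\}$, and that $\sum_Q\nu_{\mathcal A}(Q)^2\gtrsim\mu^3(\mathcal A)^2\delta^{2s}$ for every $\mathcal A$. Thus the exponents in Theorems \ref{main} and \ref{small} cannot be improved.

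The same measure disproves the uniform estimate $\nu(Q)\lesssim\delta^3$. Let $c=2^{-\min J}$ and $\sigma=2^{-a_{k-1}}=\delta^{o(1)}$. For $x,y\in\Gamma\cap[\sigma/3,2\sigma/3)^2$, the points
$$x,\qquad c+y,\qquad ic+x+i(y-x)$$
belong to $E$ and form a right isosceles triangle with legs close to $c$. The disc of radius $2\delta$ about each of them has measure at least $\delta^s$, and there are $\delta^{-2s+o(1)}$ choices of $(x,y)$. So $\nu$ gives mass at least $\delta^{s+o(1)}$ to the $O(\delta)$-neighborhood of a short segment of the ray $\{(r,r,\sqrt2r)\}$. Some $\delta$-cube therefore has
$$\nu(Q)\ge\delta^{1+s+o(1)},$$
which is much larger than $\delta^3$. Hence $\nu$ has no bounded density, even near a fixed nondegenerate triangle.

The proof in \cite[Sec. 3]{GI} applies a bilinear estimate, established for nonnegative functions, to a fractional derivative of $\mu$, which changes sign. The example relies on the fact that a planar shape is defined by a complex linear equation. The same fact underlies the sets of full dimension which avoid a given shape \cite{Maga}.

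\section{Application to discrete geometry}\label{application}

\begin{corollary}
Let $1<s\le\frac32$. Let $\mathcal P\subset[0,1]^2$ be a set of $n$ points such that $\#(\mathcal P\cap B_r)\le C_0nr^s$ for every ball of radius $r\ge n^{-1/s}$. Then, for every $\epsilon>0$, the set $T_2(\mathcal P)$ contains at least $c(s,C_0,\epsilon)\,n^{2-\epsilon}$ points, any two of which differ by at least $n^{-1/s}$ in some coordinate.
\end{corollary}

\begin{proof}
Put $\delta=n^{-1/s}$, and spread mass $1/n$ uniformly over the part of the unit square within $\delta$ of each point of $\mathcal P$. The resulting measure satisfies \eqref{frostman} with constant $\lesssim C_0$. By \eqref{L2} with $\gamma=\frac12$ and the Cauchy--Schwarz inequality, $\nu_{\mathcal A}$ charges $\gtrsim\delta^{-2s+\epsilon}$ cubes. Each of them is within $O(\delta)$ of $T_2(\mathcal P)$, and we pass to a separated subfamily.
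\end{proof}

A set of $n$ points with mutual distances $\gtrsim n^{-1/2}$ satisfies the hypothesis with $s=\frac32$. In this case the corollary is optimal in two senses, up to the factor $n^\epsilon$. The square lattice determines only $O(n^2)$ triangles, and a bounded subset of $\R^3$ contains only $O(n^2)$ points that are $n^{-2/3}$-separated.

\end{document}
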